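\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\HH}{\mathbb H}
\newcommand{\VV}{\mathbb V}
\newcommand{\cU}{\mathcal U}
\newcommand{\cT}{\mathcal T}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cD}{\mathcal D}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cV}{\mathcal V}
\newcommand{\sS}{\mathsf S}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\sI}{\mathsf I}
\newcommand{\sw}{\mathsf w}
\newcommand{\sv}{\mathsf v}
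\newcommand{\p}{\mathsf p}
\newcommand{\vp}{{\vec\pi}}
\newcommand{\ov}{\overline}
\newcommand{\el}{\mathrm{ell}}

\begin{document}
\title{Magnificent Four with descendents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Magnificent Four formula, conjectured by Nekrasov and Piazzalunga and proved by Kool and Rennemo, gives the Euler characteristic of one $K$-theory class on the Quot schemes of points on $\C^4$. We compute the Euler characteristic of this class twisted by an arbitrary tautological class, in every rank.

The answer is governed by a single operator on symmetric functions, independent of the rank. It is an explicit ordered product, over the lattice points of a half plane, of operators from the elliptic Hall algebra. The vacuum matrix element of our formula is the Magnificent Four formula, which we thereby prove again, and its trace computes the elliptic partition function.
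\end{abstract}
\maketitle

\section{Introduction}

\subsection{Counting solid partitions}

A \emph{solid partition} is a finite subset of $\Z_{\ge0}^4$ which is closed under decreasing coordinates. Gauge theory on $\C^4$ attaches a weight to each $r$-tuple $\vp=(\pi_1,\dots,\pi_r)$ of solid partitions, and the weighted count has a closed form. We begin by recalling it.

Fix variables $t_1,\dots,t_4$ with $t_1t_2t_3t_4=1$, variables $w_1,\dots,w_r,y_1,\dots,y_r$, and put $y=y_1\cdots y_r$. For a \emph{character} $Y=\sum n_x x$, that is, a finite integral combination of monomials, let
\[
\ov Y=\sum n_x x^{-1},\qquad [Y]=\prod (x^{\frac12}-x^{-\frac12})^{n_x},\qquad \Exp(Y)=\prod(1-x)^{-n_x}.
\]
Write $P_I=\prod_{i\in I}(1-t_i)$ and $P=P_{1234}$, and set
\[
W=\sum_\alpha w_\alpha,\qquad N=\sum_\alpha w_\alpha(1-y_\alpha),\qquad V=V_\vp=\sum_\alpha w_\alpha\sum_{(i,j,k,l)\in\pi_\alpha}t_1^it_2^jt_3^kt_4^l .
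\]
The weight of $\vp$ is
\[
\sw_\vp=(-1)^{\mu_\vp+r|\vp|}[-\sv_\vp],\qquad \sv_\vp=\ov WV-(W-N)\ov V-\ov P_{123}V\ov V,
\]
where $|\vp|$ is the total number of boxes and $\mu_\vp$ is the number of boxes of the form $(i,i,i,j)$ with $j>i$. The following was conjectured in \cite{Nek,NP}.

\begin{theorem}[Kool--Rennemo \cite{KR}]\label{thm:KR}
The series $\sum_\vp\sw_\vp q^{|\vp|}$ equals
\[
\sZ:=\Exp\Bigg(\frac{\Omega\,[y]}{[y^{\frac12}q][y^{\frac12}q^{-1}]}\Bigg),\qquad \Omega=\Omega(t)=\frac{[t_1t_2][t_1t_3][t_2t_3]}{[t_1][t_2][t_3][t_4]}.
\]
\end{theorem}

\subsection{Descendents}

The Quot scheme $\mathrm{Quot}^n_r(\C^4)$ of length $n$ quotients of $\mathcal O^{\oplus r}$ carries a tautological bundle $\cV$, whose fibre at the torus fixed point $\vp$ is $V_\vp$. Kool and Rennemo show that $\sw_\vp$ is the contribution of $\vp$ to the localization of a class $\mathcal N_{r,n}$, built from the Oh--Thomas virtual structure sheaf \cite{OT}. Given any polynomial $\varphi$ in the exterior powers of $\cV$ and $\cV^\vee$, one can therefore form the \emph{descendent series}
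\[
\langle\varphi\rangle=\sum_{n\ge0}\chi\big(\mathrm{Quot}^n_r(\C^4),\mathcal N_{r,n}\otimes\varphi\big)q^n=\sum_\vp\sw_\vp\,\varphi|_\vp\,q^{|\vp|}.
\]
Theorem \ref{thm:KR} evaluates $\langle1\rangle$. Our goal is to evaluate all of these series.

It is convenient to replace $V$ by $X=X_\vp=N-PV_\vp$. Let $\Lambda$ be the ring of symmetric functions in an alphabet $A$, and let $g(Y)$ denote the plethystic evaluation of $g\in\Lambda$ at $Y$. Every $\varphi$ is a linear combination of classes $g(X)h(\ov X)$. We collect their series into one operator on $\Lambda$:
\[
\cZ_r=\sum_\vp\sw_\vp\,q^{|\vp|}\,\Phi(X_\vp),\qquad(\Phi(X)g)(A)=\Exp(-A\ov X/P)\,g(A+X).
\]
Nothing is lost, since for a second alphabet $B$ the Cauchy identity gives
\[
\Exp(-AB)\,\cZ_r\Exp(AB)=\sum_{\lambda,\mu}\langle s_\lambda(X)s_\mu(\ov X)\rangle\,s_\lambda(B)\,s_\mu(-A/P).
\]

\subsection{The formula}\label{sec:formula}

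The answer is written in terms of Macdonald theory with parameters $t_1,t_2$. Let $H_\lambda\in\Lambda$ be the modified Macdonald polynomials. They are orthogonal for the pairing with reproducing kernel $\Exp(-AB/P_{12})$, and $\dagger$ denotes the adjoint for this pairing. Let
\[
T_\lambda=\sum_{\square\in\lambda}\big(t_1^{i(\square)}t_2^{-j(\square)-1}+t_1^{-i(\square)-1}t_2^{j(\square)}\big),
\]
where $i(\square)$ and $j(\square)$ are the arm and leg lengths.

The elliptic Hall algebra acts on $\Lambda$. For each $v=(a,b)\in\Z_{>0}^2$ it provides a creation operator $F_v$ of degree $a$ and an annihilation operator $E_v$ of degree $-a$, whose commutator is a non-zero scalar (Section \ref{sec:algebra}). Let $\mathsf N_v=F_vE_v/[E_v,F_v]$ be the number operator, which acts by $j$ on $F_v^j\ker E_v$. Define
\[
\Psi=\prod^{\longrightarrow}_{a,b\ge1}\Bigg(\frac{1-Q^bt_4^{-a}}{1-Q^bt_3^{a}}\Bigg)^{\mathsf N_{(a,b)}},\qquad \Gamma H_\lambda=\Exp\Big(\frac{Q}{1-Q}(\ov T_\lambda-T_\lambda)\Big)H_\lambda ,
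\]
where the slope $b/a$ increases from left to right. Factors of equal slope commute, and on the degree $k$ part $\Lambda_k$ only those with $a\le k$ act non-trivially. Let $\widetilde\Psi$ be $\Psi$ with $t_3$ and $t_4$ exchanged, let $(\Pi g)(A)=g((t_3-1)A)$, and put
\begin{equation}\label{eq:S}
\sS(Q)=\Pi^{-1}\,\Psi\,\Gamma\,\widetilde\Psi^\dagger\,\Pi .
\end{equation}
This is a power series in $Q$ of degree preserving operators. It fixes $1\in\Lambda$.

\begin{theorem}\label{thm:main}
Let $Q_\pm=qy^{\pm\frac12}$. For every $r\ge1$ we have
\[
\cZ_r=\sZ\cdot\sS(Q_+)^{-1}\,\Phi(N)\,\sS(Q_-).
\]
In particular $\langle g(X)\rangle=\sZ\cdot(\sS(Q_-)g)(N)$ for all $g\in\Lambda$.
\end{theorem}

The case $g=1$ is Theorem \ref{thm:KR}. In general, a descendent of degree $k$ is computed to all orders in $q$ by matrices indexed by the ordinary partitions of size at most $k$. In degree one these are scalars.

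\begin{corollary}\label{cor:one}
Let $\mathsf s(Q)=\prod_{i=1}^4\prod_{b\ge1}\frac{1-Q^bt_i^{-1}}{1-Q^bt_i}$. Then
\[
\frac{\langle\cV\rangle}{\sZ}=\frac NP\big(1-\mathsf s(Q_-)\big),\qquad
\frac{\langle\cV^\vee\rangle}{\sZ}=\frac{\ov N}P\big(1-\mathsf s(Q_+)^{-1}\big),\qquad
\frac{\langle P-X\ov X\rangle}{\sZ}=\frac{\mathsf s(Q_-)}{\mathsf s(Q_+)}(P-N\ov N).
\]
\end{corollary}

The elliptic partition function $\sZ_r^\el$ is obtained from $\sum\sw_\vp q^{|\vp|}$ by replacing each factor $[x]$ with
\[
\theta(x)=[x]\prod_{j\ge1}\frac{(1-\p^jx)(1-\p^jx^{-1})}{(1-\p^j)^2}.
\]
Put $\zeta(x)=-x\theta'(x)/\theta(x)$ and $\Omega^\el(t)=\sum_{i=1}^4\zeta(t_i)$.

\begin{corollary}\label{cor:ell}
For all $r$ and all values of $y$,
\[
\sZ^\el_r=\sZ\cdot\frac{\Tr_\Lambda\big(\p^{\deg}\,\sS(Q_-)\sS(Q_+)^{-1}\Phi(N)\big)}{\Tr_\Lambda\big(\p^{\deg}\,\Phi(N)\big)}.
\]
Moreover $\partial_y\sZ_1^\el\big|_{y=1}=-\sum_{n\ge1}q^n\sum_{k\mid n}\frac nk\,\Omega^\el(t^k)$.
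\end{corollary}

\begin{remark}
The boxes of a solid partition having a given weight form an initial segment of a line in the direction $(1,1,1,1)$. Hence $\vp$ is determined by $X_\vp$, and the classes $g(X)$ span the localized $K$-theory of the Quot scheme. So Theorem \ref{thm:main} determines the class $\mathcal N_{r,n}$ in localized $K$-theory. It covers, for instance, any number of additional factors $\Lambda^\bullet(\cV\otimes x)$ and any power of $\det\cV$. Since the weights are symmetric in $t_1,\dots,t_4$ \cite{Mon}, so is $\sS(Q)$, although this is not visible in \eqref{eq:S}.
\end{remark}

\subsection{Earlier work}

The proof of Theorem \ref{thm:KR} in \cite{KR} uses factorizable sheaves and Okounkov's formula for $\C^3$ \cite{Oko}. Liu \cite{Liu} gave a second proof by degeneration and extended the formula to local Calabi--Yau 4-folds. Cao \cite{Cao} gave a third, through a cohomological Hall algebra of $\C^4$. These evaluate the series $\langle1\rangle$. For general insertions, Bojko \cite{Boj} treated compact Calabi--Yau 4-folds by wall-crossing. On $\C^4$, Bojko--Huang \cite{BH} gave structural results and conjectures, and Fucito--Morales--Poghossian \cite{FMP} studied descendents in the cohomological limit. We know of no earlier closed formula for general equivariant descendents.

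The operator $\cZ_r$ is the D8 $qq$-character of Kimura--Noshita \cite{KN}. They observed that products of these operators give higher rank, and that D6 characters arise by fusing the D4 characters of \cite{KP}. We use both ideas. The factors of $\Psi$ have the form of the wall-crossing operators of Okounkov--Smirnov \cite{OS}, which generalize the dynamical Weyl group \cite{EV}. Twisting by part of a universal $R$-matrix goes back to \cite{KT}, and appears for our algebra in \cite{Zen2}. Related work on changing the preferred direction of the topological vertex and on traces of intertwiners includes \cite{FOS,Zen1}, and the matrix in Lemma \ref{lem:vertical} is a version of the M-string domain wall of \cite{HIKLV}. The wall-crossing origin of the variables $Q_\pm$ is discussed in \cite{Kan,Boj}. The last formula of Corollary \ref{cor:ell} was obtained on physical grounds by Kolo\u glu \cite{Kol}.

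\subsection{Outline}

Section \ref{sec:tools} collects what we need about the elliptic Hall algebra. In Section \ref{sec:walls} we show that $\sS$ intertwines two sums over ordinary partitions. One of them is the trace of an intertwiner, and twisting the intertwiner across the ray of $v$ conjugates the trace by the corresponding factor of $\Psi$. In Section \ref{sec:rigid} we show that $\langle g(X)\rangle/\langle1\rangle$ is a symmetric function of $N$. In Section \ref{sec:limits} we identify this function by stacking partitions into plane partitions, and in Section \ref{sec:traces} we determine $\langle1\rangle$ from ellipticity.

From \cite{KR} we use only the construction and localization of $\mathcal N_{r,n}$. Neither Theorem \ref{thm:KR} nor Okounkov's formula is used.

\subsection{Conventions}

We work over $\K=\mathbb Q(t_1^{\frac12},t_2^{\frac12},t_3^{\frac12})$ and put $\gamma=(t_1t_2)^{-\frac12}$, so that $t_3t_4=\gamma^2$. For a series $Y$, the power sum $p_k(Y)$ raises all variables to the $k$th power, and $\Exp(Y)=\exp\sum_kp_k(Y)/k$. A character has rank $\rk Y=\sum n_x$ and determinant $\det Y=\prod x^{n_x}$. Operators on $\Lambda$ may take values in its completion by degree. All series in $q$, $Q$ are formal.

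\section{Tools}\label{sec:tools}

In this section we fix notation for vertex operators, recall the elliptic Hall algebra and its Fock modules, and prove a twisting lemma.

\subsection{Characters and vertex operators}

For a character $Y$ we have
\begin{equation}\label{eq:bracket}
[\ov Y]=(-1)^{\rk Y}[Y],\quad[-Y]=(-1)^{\rk Y}\det(Y)^{\frac12}\Exp(Y),\quad\Exp(\ov Y)=(-1)^{\rk Y}\det(Y)\Exp(Y).
\end{equation}
Let $(\tau(Y)g)(A)=g(A+Y)$. Then
\begin{equation}\label{eq:ope}
\tau(Y)\Exp(Y'A)=\Exp(YY')\Exp(Y'A)\tau(Y),\qquad\tau(Y)^\dagger=\Exp(-YA/P_{12}).
\end{equation}
Normal ordering $:\ :$ places the operators $\tau$ on the right. If $\phi=c\,\partial_\epsilon$ acts on $\K[\epsilon]$, then
\begin{equation}\label{eq:osc}
\Tr\big(z^{\deg}e^{\rho\epsilon}e^{\sigma\phi}\big)=\frac1{1-z}\exp\Big(\frac{z}{1-z}\,c\rho\sigma\Big),\qquad
\sum_{j\ge0}\frac{(z-1)^j}{j!\,c^j}\epsilon^j\phi^j=z^{\deg}.
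\end{equation}

We identify the box $(i,j)$ of a partition $\lambda$ with $x=t_1^it_2^j$, and put $Z_\lambda=\sum_{x\in\lambda}x$ and
\begin{gather*}
D_\lambda=1-P_{12}Z_\lambda=\sum_{x\text{ addable}}x-t_1t_2\sum_{x\text{ removable}}x,\\
T_{\lambda\mu}=\frac{1-\ov D_\lambda D_\mu}{P_{12}}=Z_\mu+\gamma^2\ov Z_\lambda-\ov P_{12}\ov Z_\lambda Z_\mu .
\end{gather*}
Then $T_{\lambda\lambda}=T_\lambda$ and $\ov T_{\lambda\mu}=t_1t_2T_{\mu\lambda}$. In terms of monomial ideals on $\C^2$, the character $T_{\lambda\mu}$ is that of $\C[x_1,x_2]/\mathrm{Hom}(I_\lambda,I_\mu)\oplus\mathrm{Ext}^1(I_\lambda,I_\mu)$. So it has non-negative coefficients, and it contains $1$ if $\mu\not\subset\lambda$.

\subsection{The elliptic Hall algebra}\label{sec:algebra}

Let $\cU$ be the quantum toroidal algebra of $\mathfrak{gl}_1$, in its incarnation as the elliptic Hall algebra \cite{BS}. It is generated by a central element $C$ and currents $e(z)=\sum e_kz^{-k}$, $f(z)=\sum f_kz^{-k}$, $K^\pm(z)=\sum_{\pm k\ge0}K_k^\pm z^{-k}$, where $K_0^-=(K_0^+)^{-1}$ is central. The coproduct satisfies
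\begin{align*}
\Delta e(z)&=e(z)\otimes1+K^-(z)\otimes e(C_1z),\\
\Delta f(z)&=f(C_2z)\otimes K^+(z)+1\otimes f(z),
\end{align*}
with $C_1=C\otimes1$ and $C_2=1\otimes C$. We grade $\cU$ by $\deg e_k=(-k,-1)$, $\deg f_k=(-k,1)$, $\deg K^\pm_k=(-k,0)$.

We take the defining relations from \cite[Sect.~3]{Neg2}. In the notation used there, $q_i=t_i$, $c_1=K_0^-$, $c_2=C$, and our $e_k,f_k,K_k^\pm$ are $e_{-k},-f_{-k},c_1^{\mp1}\psi_{-k}$. Let $\Z^2_+$ be the set of $v=(a,b)$ with $b>0$, or with $b=0$ and $a<0$. For $v\in\Z^2_+$ and $d=\gcd(a,b)$, define in terms of the generators $P_{n,m}$ of \cite{Neg2}
\[
E_v=P_{b,-a},\qquad F_v=\frac{[t_1^dt_2^d]}{d\,[t_1^d][t_2^d]}P_{-b,a},\qquad C_v=(K_0^-)^bC^{-a}.
\]
Then $\deg F_v=v=-\deg E_v$. For $b=1$ we have $E_v=e_a$ and $F_v=(1-t_1t_2)f_{-a}/P_{12}$. For $b>0$, the elements $E_v$ and $F_v$ are polynomials of degree $b$ in the $e_k$ and the $f_k$ respectively, given by a closed formula in \cite{Neg1,Neg2}. We use three facts.

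\smallskip\noindent\textbf{Heisenberg relations} \cite{BS}. If $v,v'$ lie on the same ray, then $[E_v,E_{v'}]=[F_v,F_{v'}]=0$ and $[E_v,F_{v'}]=\delta_{vv'}(C_v^{-1}-C_v)$.

\smallskip\noindent\textbf{Triangularity} \cite[Sect.~5]{Neg1}. Let $b>0$ and put
\[
\Delta_0E_v=E_v\otimes1+C_v\otimes E_v,\qquad\Delta_0F_v=F_v\otimes C_v^{-1}+1\otimes F_v.
\]
For $x=E_v$ or $F_v$, every term of $\Delta x-\Delta_0x$ has first factor of a degree $u$ with $\det(u,v)>0$.

\smallskip\noindent\textbf{$R$-matrix} \cite[Thm.~1.1, Sects.~2--3]{Neg2}. Let $R_v=\exp(F_v\otimes E_v)$, and let $R$ be the product of the $R_v$ over $\Z^2_+$ in counterclockwise order. Then $\Delta(x)R=R\,\Delta'(x)$, where $\Delta'(x)$ is obtained from $\Delta^{\mathrm{op}}(x)$ by multiplying its homogeneous terms by central monomials. (This $R$ is the one of \cite{Neg2} with the tensor factors exchanged.)

\smallskip
The product $R$ is normally ordered in its first factor. The last identity is read with that factor acting on a graded module in which the first coordinate of the degree is bounded below. All matrix elements are then finite sums.

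\begin{lemma}\label{lem:twist}
Let $v=(a,b)$ with $a\ge0$, $b\ge1$, and let $\cJ$ be the ordered product of the $R_u$ with $\det(u,v)>0$. Then $\cJ^{-1}\Delta(x)\cJ=\Delta_0x$ for $x=E_v$ and $x=F_v$.
\end{lemma}

\begin{proof}
Write $R=\cJ\cJ'$. On modules as above,
\[
\cJ^{-1}\Delta(x)\cJ=\cJ'\Delta'(x)\cJ'^{-1}.
\]
Both sides have finitely many terms in each degree. The modules $\cU/\cU\,\cU_{\le-n}$, where $\cU_{\le -n}$ is spanned by the elements whose degree has first coordinate at most $-n$, separate the elements of $\cU$. This follows from the triangular decomposition of $\cU$, rotated by a quarter turn \cite{BS}. So the identity holds in $\cU\otimes\cU$ degree by degree.

Grade tensors by $\det(u,v)$, where $u$ is the degree of the first factor. By triangularity, the left side lies in degrees $\ge0$ and its degree $0$ part is $\Delta_0x$. The right side lies in degrees $\le0$, since $\det(\deg x,v)=0$.
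\end{proof}

\subsection{Fock modules}

We use the modules of \cite{FHHSY,FT} as collected in \cite[Sect.~2]{AFS}, where $(q,t)=(t_1,t_2^{-1})$, after rescaling the power sums and the basis vectors. Put
\[
\eta(z)=\Exp(-zA)\,\tau(P_{12}/z),\qquad\xi(z)=\Exp(\gamma zA)\,\tau(-\gamma P_{12}/z).
\]
For $u$ a scalar multiple of $z^{-j}$, the \emph{horizontal module} $\HH_u$ is $\Lambda$ with $C=\gamma$ and
\[
e(z)=u\,\eta(z),\quad f(z)=u^{-1}\xi(z),\quad K^+(z)=\gamma^{-j}{:}\eta(\gamma z)\xi(z){:},\quad K^-(z)=\gamma^{j}{:}\eta(z)\xi(\gamma z){:}\,.
\]
The operators $E_v,F_v$ of Section \ref{sec:formula} are those on $\HH_1$, where $[E_v,F_v]=\gamma^a-\gamma^{-a}$.

On $\HH_1$ the elements $E_{(0,k)}$ and $F_{(0,k)}$ are Macdonald operators \cite{SV,FHHSY}. They act on $H_\lambda$ by $\kappa_kp_k(D_\lambda)$ and $\kappa'_kp_k(\ov D_\lambda)$, where
\begin{equation}\label{eq:mac}
\kappa_k\kappa_k'=\frac{1-\gamma^{-2k}}{k\,p_k(P_{12})}.
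\end{equation}

The \emph{vertical module} $\VV_s$ has a basis $|\lambda\rangle$ indexed by partitions, and $C=1$. Let $Y_\lambda(z)=\Exp(-sD_\lambda/z)$. Then $K^+(z)$ and $K^-(z)$ act on $|\lambda\rangle$ by the expansions at $\infty$ and $0$ of $K_\lambda(z)=\gamma^{-1}Y_\lambda(z/\gamma^2)/Y_\lambda(z)$. The non-zero matrix elements of $e$ and $f$ are
\begin{align*}
\langle\lambda+x|e(z)|\lambda\rangle&=\delta(sx/z)\,r^+_{\lambda,x},&r^+_{\lambda,x}&=\Exp(D_\lambda/x-1),\\
\langle\lambda|f(z)|\lambda+x\rangle&=\gamma^{-1}\delta(sx/z)\,r^-_{\lambda,x},&r^-_{\lambda,x}&=\Exp(-\gamma^2D_{\lambda+x}/x-1),
\end{align*}
where $\delta(z)=\sum_{k\in\Z}z^k$. Since $T_{\lambda+x}-T_\lambda=x\ov D_\lambda+\gamma^2D_{\lambda+x}/x$, equation \eqref{eq:bracket} gives
\begin{equation}\label{eq:ratio}
r^+_{\lambda,x}/r^-_{\lambda,x}=x\Exp(T_{\lambda+x}-T_\lambda).
\end{equation}
On $\VV_s$, the element $E_{(a,b)}$ raises $|\lambda|$ by $b$, and $[F_v,E_v]=\gamma^b-\gamma^{-b}$. Comparing graded dimensions, $\VV_s$ is freely generated from $|\emptyset\rangle$ by the $E_{(0,k)}$.

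\section{Walls}\label{sec:walls}

This section involves only ordinary partitions. Put $\mathsf c_\lambda=[(t_3^{-1}-1)T_\lambda]$ and
\[
\cD^+(u)=\sum_\lambda Q^{|\lambda|}\mathsf c_\lambda\,\Phi(uP_{34}D_\lambda),\qquad\cD^-(u)=\sum_\lambda Q^{|\lambda|}\mathsf c_\lambda\,\Phi(uP_{34}\ov D_\lambda).
\]
Since $\ov{t_3^{-1}T_\lambda}=t_4^{-1}T_\lambda$ has even rank, $\mathsf c_\lambda$ is symmetric in $t_3,t_4$. We will prove:

\begin{proposition}\label{prop:D}
We have $\sS(Q)\,\cD^+(u)=\cD^-(u)\,\sS(Q)$.
\end{proposition}

\subsection{An intertwiner}

Let $m=t_3/\gamma=\gamma/t_4$. The next lemma composes the two intertwiners of Awata--Feigin--Shiraishi \cite[Sect.~3]{AFS}. We include the calculation in order to fix the constants.

\begin{lemma}\label{lem:AFS}
Let $s=\gamma^{-1}$. There is a map $\cT\colon\VV_s\otimes\HH_1\to\HH_{1/m}\,\widehat\otimes\,\VV_{ms}$ which commutes with all $\Delta e_k$ and $\Delta f_k$, and whose diagonal components with respect to $\VV$ are
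\[
\langle\lambda|\cT|\lambda\rangle=\mathsf c_\lambda\Exp\Big(\frac{(1-t_3)D_\lambda A}{\gamma P_{12}}\Big)\,\tau\Big(-\frac{(1-t_4)\ov D_\lambda}{\gamma}\Big).
\]
\end{lemma}

\begin{proof}
For scalars $u,s$, define $\sI\colon\VV_s\otimes\HH_u\to\HH_{-\gamma us/z}$ and $\sI^*\colon\HH_{-\gamma us/z}\to\HH_u\,\widehat\otimes\,\VV_s$ by their components
\begin{align*}
\sI_\lambda&=\prod_{x\in\lambda}\Big(-\frac{\gamma u}x\Big)\cdot\Exp\Big(\frac{sD_\lambda A}{P_{12}}\Big)\tau\Big(-\frac{\ov D_\lambda}{\gamma^2s}\Big),\\
\sI^*_\lambda&=\prod_{x\in\lambda}\Big(-\frac xu\Big)\cdot\Exp(T_\lambda)\Exp\Big(-\frac{\gamma sD_\lambda A}{P_{12}}\Big)\tau\Big(\frac{\ov D_\lambda}{\gamma s}\Big).
\end{align*}
We have $\Exp(-z\ov D_\lambda/s)=-(z/s)Y_\lambda(z)$. By \eqref{eq:ope}, in each row below the first two entries equal the normally ordered product of the two operators times the third entry, expanded at $z=\infty$ and at $z=0$ respectively:
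\[
\begin{array}{ccc}
\eta(z)\sI_\lambda&-\frac z{\gamma s}K_\lambda(z)\sI_\lambda\eta(z)&Y_\lambda(z)^{-1}\\[3pt]
\xi(z)\sI_\lambda&-\frac{\gamma s}z\sI_\lambda\xi(z)&Y_\lambda(z/\gamma)\\[3pt]
\eta(z)\sI^*_\lambda&-\frac{\gamma s}z\sI^*_\lambda\eta(z)&Y_\lambda(z/\gamma)\\[3pt]
\gamma K_\lambda(z)\xi(z)\sI^*_\lambda&-\frac zs\sI^*_\lambda\xi(z)&Y_\lambda(z)^{-1}.
\end{array}
\]
The two expansions of $Y_\lambda(z)^{-1}$ differ by $\sum\delta(sx/z)r^+_{\lambda,x}$, summed over addable boxes. Those of $Y_\lambda(z/\gamma)$ differ by $\sum\delta(sx/\gamma z)r^-_{\lambda-x,x}$, summed over removable boxes. Inside the normal ordering, adding a box $x$ multiplies $\sI_\lambda$ by $-(\gamma u/x)\eta(sx)$. By \eqref{eq:ratio}, it multiplies $\sI_\lambda^*$ by $-u^{-1}(r^+_{\lambda,x}/r^-_{\lambda,x})\xi(sx)$. Subtracting the second column from the first therefore gives, row by row,
\[
e(z)\sI=\sI\,\Delta e(z),\qquad f(z)\sI=\sI\,\Delta f(z),\qquad\Delta e(z)\,\sI^*=\sI^*e(z),\qquad\Delta f(z)\,\sI^*=\sI^*f(z).
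\]

Now compose $\sI$ for the parameters $(1,s)$ with $\sI^*$ for the parameters $(1/m,ms)$. Normal ordering $\sI^*_\mu\sI_\lambda$ produces $\Exp(t_3^{-1}/P_{12})\Exp(-t_3^{-1}T_{\mu\lambda})$, as a series in $t_3^{-1}$. Let $\cT$ be the composite divided by the first of these factors. Its matrix elements are Laurent polynomials in $t_3$. For $\mu=\lambda$ the scalar in front is $t_3^{|\lambda|}\Exp((1-t_3^{-1})T_\lambda)=\mathsf c_\lambda$.
\end{proof}

Identify $\VV_s$ with $\VV_{ms}$, and $\HH_1$ with $\HH_{1/m}$, as vector spaces. For a map $\mathcal X$ with the same source and target as $\cT$, we write $\tr\mathcal X=\sum_\lambda Q^{|\lambda|}\langle\lambda|\mathcal X|\lambda\rangle$. This is an operator on $\Lambda$.

\subsection{Crossing a wall}

Order $\Z_{>0}^2$ by slope, and along each ray by length. For an initial segment $I$, let $\cJ_I$ be the ordered product of the $R_v$ with $v\in I$, and put
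\[
\cT_I=\cJ_I^{-1}\cT\cJ_I .
\]
On the source of $\cT$, the element $F_v\otimes E_v$ lowers the degrees of both factors, and on the target it raises both. So each matrix element of $\cT_I$ is a finite sum. More precisely, modulo $Q^{n+1}$ the matrix elements of $\tr\cT_I$ between degrees at most $n$ depend only on $I\cap[1,n]^2$. We write $\cT_{<v}$, $\cT_{\le v}$ and $\cT_\infty$ for the segments below $v$, up to $v$, and all of $\Z^2_{>0}$.

Fix $v=(a,b)$ with $a\ge0$ and $b\ge1$. Let $\mathcal X=\cT_{<v}$ if $a>0$, and $\mathcal X=\cT_\infty$ if $a=0$. By Lemma \ref{lem:twist}, $\mathcal X$ commutes with $\Delta_0E_v$ and $\Delta_0F_v$, since the other $R_{v'}$ on the ray of $v$ commute with these two elements.

Let $E,F$ be the actions of $E_v,F_v$ on $\HH_1$, and $\epsilon,\phi$ their actions on $\VV_s$. On $\HH_{1/m}$ they act by $m^{-b}E$, $m^bF$, and on $\VV_{ms}$ by $m^a\epsilon$, $m^{-a}\phi$. The element $C_v$ acts by $\gamma^{-a}$ on the horizontal modules and by $\gamma^b$ on the vertical ones. So the two commutation relations read
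\begin{equation}\label{eq:ward}
\begin{aligned}
\mathcal X\epsilon-t_4^{-a}\epsilon\mathcal X&=m^{-b}E\mathcal X-\gamma^b\mathcal XE,\\
\phi\mathcal X-t_3^a\mathcal X\phi&=m^a(\mathcal XF-t_4^{-b}F\mathcal X).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:wall}
Let $a>0$, and let $B_v$ be the factor of $\Psi$ indexed by $v$. Then $\tr\cT_{\le v}=B_v^{-1}(\tr\cT_{<v})B_v$. Consequently
\[
\tr\cT_\infty=\Psi^{-1}(\tr\cT)\,\Psi .
\]
\end{lemma}

\begin{proof}
Put $x=Q^b$, $x_3=xt_3^a$ and $x_4=xt_4^{-a}$, so that $xm^a[E,F]=x_3-x_4$. Consider the formal series
\[
G(\rho,\sigma)=\tr\big(e^{\rho\epsilon}\mathcal Xe^{\sigma\phi}\big).
\]
Subscripts $L$ and $R$ will denote left and right multiplication. For any $\mathcal Y$ we have $\tr(\epsilon\mathcal Y)=x\tr(\mathcal Y\epsilon)$ and $\tr(\mathcal Y\phi)=x\tr(\phi\mathcal Y)$. Moving $\epsilon$ or $\phi$ once around the trace and using \eqref{eq:ward} gives
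\begin{align*}
(1-x_4)\,\partial_\rho G&=x\big(m^{-b}E_L-\gamma^bE_R+(\gamma^b-\gamma^{-b})\sigma\big)G,\\
(1-x_3)\,\partial_\sigma G(0,\sigma)&=xm^a(F_R-t_4^{-b}F_L)\,G(0,\sigma).
\end{align*}
These equations determine $G$ from $G(0,0)=\tr\mathcal X$. Their solution is
\[
G=\exp\Big(\frac{x\gamma^b\rho(\sigma-E_R)}{1-x_4}-\frac{x\gamma^{-b}\sigma(\rho+m^{a+b}F_L)}{1-x_3}\Big)\exp\Big(\frac{xm^{-b}\rho E_L}{1-x_4}+\frac{xm^a\sigma F_R}{1-x_3}\Big)\tr\mathcal X .
\]
Indeed, the second equation is immediate. For the first, move $E_L$ to the left past the exponential of $F_L$. The coefficient of $\sigma$ in the resulting factor is
\[
\frac{x\gamma^b}{1-x_4}-\frac{x\gamma^{-b}}{1-x_3}\Big(1-\frac{x_3-x_4}{1-x_4}\Big)=\frac{x(\gamma^b-\gamma^{-b})}{1-x_4},
\]
as required.

Now $\cT_{\le v}=e^{-m^{a+b}F\epsilon}\,\mathcal X\,e^{\phi E}$. Its trace is obtained from $G$ by replacing $\rho^i\sigma^j$ with $(-m^{a+b}F_L)^iE_R^j$, written on the left. The first exponential involves only the commuting operators $F_L,E_R$, and it becomes $1$. What remains is
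\[
\Bigg(\sum_i\frac1{i!}\Big(\frac{-xm^a}{1-x_4}\Big)^iF^iE^i\Bigg)\,(\tr\mathcal X)\,\Bigg(\sum_j\frac1{j!}\Big(\frac{xm^a}{1-x_3}\Big)^jF^jE^j\Bigg).
\]
By \eqref{eq:osc}, the two sums are $\big(\frac{1-x_3}{1-x_4}\big)^{\mathsf N_v}=B_v^{-1}$ and $\big(\frac{1-x_4}{1-x_3}\big)^{\mathsf N_v}=B_v$. The last claim follows by crossing the finitely many walls that matter to any given order.
\end{proof}

\subsection{The vertical wall}

After all the walls have been crossed, the trace can be computed. Let $\mathsf D=\tr\cT_\infty$ and $\mathsf D^0=\langle\emptyset|\cT|\emptyset\rangle$. A subscript $\mu\lambda$ denotes the coefficient of $H_\mu$ in the image of $H_\lambda$, and a tilde denotes the exchange of $t_3$ and $t_4$.

\begin{lemma}\label{lem:vertical}
We have
\[
\mathsf D_{\mu\lambda}=\mathsf D^0_{\mu\lambda}\Exp\Bigg(\frac Q{1-Q}\Big(1-\frac{(D_\lambda-t_3^{-1}D_\mu)(\ov D_\lambda-t_4^{-1}\ov D_\mu)}{P_{12}}\Big)\Bigg),
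\]
and hence $\mathsf D\,\Gamma=\Gamma\,\widetilde{\mathsf D}^\dagger$.
\end{lemma}

\begin{proof}
Let $\mathcal Y=(\cT_\infty)_{\mu\lambda}$, an operator on $\VV_s$. Its vacuum matrix element is $\mathsf D^0_{\mu\lambda}$, because $F_v$ kills $|\emptyset\rangle$ and $E_v$ raises the degree in $\VV_{ms}$. For $v=(0,k)$, equation \eqref{eq:ward} reads
\[
[\mathcal Y,\epsilon_k]=-\gamma^k\kappa_k\,p_k(D_\lambda-t_3^{-1}D_\mu)\,\mathcal Y,\qquad[\phi_k,\mathcal Y]=\kappa_k'\,p_k(\ov D_\lambda-t_4^{-1}\ov D_\mu)\,\mathcal Y .
\]
The $\epsilon_k$ generate $\VV_s$ freely, so these relations force $\mathcal Y=\mathsf D^0_{\mu\lambda}\,e^{\sum\rho_k\epsilon_k}e^{\sum\sigma_k\phi_k}$. Here $\sigma_k$ and $\rho_k$ are the two scalars above divided by $\gamma^k-\gamma^{-k}$. The formula now follows from \eqref{eq:osc} and \eqref{eq:mac}.

By Lemma \ref{lem:AFS} and \eqref{eq:ope}, we have $(\widetilde{\mathsf D}^0)^\dagger=\mathsf D^0$. Since the $H_\lambda$ are orthogonal, $(\widetilde{\mathsf D}^\dagger)_{\mu\lambda}$ is given by the same formula as $\mathsf D_{\mu\lambda}$, with $(\lambda,t_3)$ and $(\mu,t_4)$ exchanged inside $\Exp$. The two plethystic exponents differ by
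\[
-\frac Q{1-Q}\cdot\frac{(1-t_1t_2)(D_\lambda\ov D_\lambda-D_\mu\ov D_\mu)}{P_{12}}=\frac Q{1-Q}\big((\ov T_\mu-T_\mu)-(\ov T_\lambda-T_\lambda)\big).
\]
This says $\mathsf D=\Gamma\widetilde{\mathsf D}^\dagger\Gamma^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:D}]
Write $\mathsf A=\tr\cT$ and $\Sigma=\Psi\Gamma\widetilde\Psi^\dagger$. By Lemmas \ref{lem:wall} and \ref{lem:vertical},
\[
\mathsf A\,\Sigma=\Psi\,\mathsf D\,\Gamma\,\widetilde\Psi^\dagger=\Psi\,\Gamma\,(\widetilde\Psi\widetilde{\mathsf D})^\dagger=\Sigma\,\widetilde{\mathsf A}^\dagger .
\]
For any character $D$ we have
\[
\Pi\,\Phi(\gamma^{-1}P_{34}D)\,\Pi^{-1}=\Exp\Big(\frac{(1-t_3)\ov DA}{\gamma P_{12}}\Big)\tau\Big(-\frac{(1-t_4)D}\gamma\Big).
\]
Thus $\Pi\,\cD^-(\gamma^{-1})\,\Pi^{-1}=\mathsf A$ and $\Pi\,\cD^+(\gamma^{-1})\,\Pi^{-1}=\widetilde{\mathsf A}^\dagger$. This proves the claim for $u=\gamma^{-1}$. Conjugating by a power of the grading operator rescales $u$ and fixes $\sS$.
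\end{proof}

\section{Rigidity}\label{sec:rigid}

In this section we return to solid partitions, and find how the descendent series depend on $w_\alpha$ and $y_\alpha$. We regard $\cZ_r$ as a series in $Q_-$. Recall that $\ov WV-\ov P_{123}V\ov V$ has no fixed term \cite[Prop.~4.2]{KR}. By \eqref{eq:bracket},
\begin{equation}\label{eq:w}
\sw_\vp=(-1)^{\mu_\vp}\big[\ov P_{123}V\ov V-\ov NV\big].
\end{equation}

\subsection{Splitting the rank}

Split $\{1,\dots,r\}$ into two subsets, and mark the corresponding quantities with one and two primes. Put
\[
Q'_+=Q_+,\qquad Q'_-=Q''_+=y''Q_-,\qquad Q''_-=Q_-,
\]
that is, $q'=q(y'')^{\frac12}$ and $q''=q(y')^{-\frac12}$. The following refines \cite[Prop.~5.5]{KR}; compare \cite[Sect.~8.2]{KN} and \cite{FMR}.

\begin{lemma}\label{lem:split}
With $Y=(N'\ov{N''}-X'\ov{X''})/P$ we have
\begin{equation}\label{eq:split}
\sw_\vp\,q^{|\vp|}=\sw_{\vp'}(q')^{|\vp'|}\cdot\sw_{\vp''}(q'')^{|\vp''|}\cdot\Exp(Y).
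\end{equation}
After expanding in the ratios $w'_\alpha/w''_\beta$, it follows that $\cZ'\cZ''=\Exp(-N'\ov{N''}/P)\,\cZ_r$.
\end{lemma}

\begin{proof}
The mixed terms in \eqref{eq:w} are
\[
\ov P_{123}V'\ov{V''}+\ov P_{123}V''\ov{V'}-\ov{N'}V''-\ov{N''}V'.
\]
Each has rank zero, so we may dualize the second and third without changing the bracket. As $P_{123}+\ov P_{123}=P$, the result is $-Y$. We have $\rk Y=0$ and $\det Y=(y'')^{|\vp'|}(y')^{-|\vp''|}$, so \eqref{eq:split} follows from \eqref{eq:bracket}. Finally, $\Phi(X')\Phi(X'')=\Exp(-X'\ov{X''}/P)\,\Phi(X)$.
\end{proof}

\subsection{Supersymmetric polynomials}

The next statement is the only place where geometry enters.

\begin{proposition}\label{prop:KR}
For $g\in\Lambda$, each coefficient of $\langle g(X)\rangle$ is a Laurent polynomial in the $w_\alpha$.
\end{proposition}

\begin{proof}
By \cite[Sect.~3.2]{KR}, the class $\mathcal N_{r,n}$ exists in non-localized equivariant $K$-theory. By \cite[Props.~4.4, 4.5]{KR}, its contribution at $\vp$ is $\sw_\vp$. We now argue as in \cite[Prop.~5.6]{KR}. Push $\mathcal N_{r,n}\otimes g(N-P\cV)$ forward along the proper morphism to $\mathrm{Sym}^n(\C^4)$. The torus with coordinates $w_\alpha$ acts trivially there, so the result has only finitely many weights for this torus.
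\end{proof}

\begin{proposition}\label{prop:rigid}
\begin{enumerate}
\item There is a series $\mathsf G(Q)\in1+Q\K[[Q]]$, independent of $r$, such that $\langle1\rangle=\mathsf G(Q_-)/\mathsf G(Q_+)$.
\item If $g\in\Lambda_k$ and $r>k$, there is an $h\in\Lambda_k[[Q_-]]$ such that $\langle g(X)\rangle=\langle1\rangle\,h(N)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $z_\alpha=w_\alpha y_\alpha$. By \eqref{eq:w} and Proposition \ref{prop:KR}, each coefficient of $Q_-$ in $\langle g(X)\rangle$ lies in $\K[w_\alpha^{\pm1},z_\alpha]$ and is homogeneous of degree $k$. It is symmetric in the $z_\alpha$ alone, as this holds term by term. It is also symmetric under simultaneous permutations of $w$ and $z$, and hence in the $w_\alpha$ alone. We note two more properties.

(a) If $z_1=w_1$, then the terms with $\pi_1\ne\emptyset$ vanish, and we get the series of rank $r-1$.

(b) Let $w_1\to0$ with the $y_\alpha$ fixed. Apply \eqref{eq:split} with $\{1\}$ as the first subset. Since $X'$ and $Y$ tend to zero, $\langle g(X)\rangle$ tends to $\langle1\rangle'\langle g(X)\rangle''$.

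For (1), property (b) shows that $\langle1\rangle$ is a polynomial of degree $0$ in the $w_\alpha$, so it is independent of them. In rank one it is a power series $\mathsf z(Q_+,Q_-)$ in two variables, by \eqref{eq:w}. In rank $r$, property (b) gives
\[
\langle1\rangle=\prod_{\alpha=1}^r\mathsf z(Q_{\alpha-1},Q_\alpha),\qquad Q_0=Q_+,\quad Q_\alpha=Q_{\alpha-1}/y_\alpha .
\]
For $r=2$, exchanging $z_1$ and $z_2$ sends $(y_1,y_2)$ to $(cy_2,y_1/c)$ with $c=w_2/w_1$ arbitrary. So $\langle1\rangle$ depends only on $y_1y_2$, and (a) gives $\mathsf z(Q_0,Q_1)\mathsf z(Q_1,Q_2)=\mathsf z(Q_0,Q_2)$. Take $\mathsf G(Q)=\mathsf z(0,Q)$.

For (2), consider a coefficient of $Q_-$ in $\langle g(X)\rangle/\langle1\rangle$, and a monomial $\prod w_\alpha^{i_\alpha}z_\alpha^{j_\alpha}$ occurring in it. By (b) and symmetry, $i_\alpha+j_\alpha\ge0$ for all $\alpha$. Moreover, equality forces $j_\alpha=0$, because the limit in (b), divided by $\langle1\rangle$, does not involve $y_1$. As $r>k$, there is a $\beta$ with $i_\beta=j_\beta=0$. Exchanging $z_\alpha$ and $z_\beta$ gives another monomial which occurs, and therefore $i_\alpha\ge0$.

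So our coefficient is a polynomial in $w$ and $z$. It is symmetric in each set of variables, and by (a) it becomes independent of $w_1$ when $z_1=w_1$. By Stembridge's theorem \cite{Ste}, the algebra of such polynomials is generated by the $\sum_\alpha(w_\alpha^j-z_\alpha^j)=p_j(N)$.
\end{proof}

\section{Limits}\label{sec:limits}

In this section we identify the series $h$ of Proposition \ref{prop:rigid}, and prove Theorem \ref{thm:main} up to the scalar factor.

\subsection{Stacking partitions}

\begin{proposition}\label{prop:stack}
For all $r$ and $g$ we have $\langle g(X)\rangle=\langle1\rangle\,(\sS(Q_-)g)(N)$.
\end{proposition}

\begin{proof}
Let $g\in\Lambda_k$. By property (a) above, we may assume $r>k$. The map $h\mapsto h((1-t_4)W)$ is then injective on $\Lambda_k$. So by Proposition \ref{prop:rigid}, it suffices to treat the case $y_1=\dots=y_r=t_4$. In this case $\sw_\vp=0$ as soon as some $\pi_\alpha$ contains $(0,0,0,1)$. The remaining $\vp$ are tuples of plane partitions, and have $\mu_\vp=0$.

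Proposition \ref{prop:D} gives
\[
\sS\,\cD^+(u_1)\cdots\cD^+(u_\ell)=\cD^-(u_1)\cdots\cD^-(u_\ell)\,\sS .
\]
Apply this to $g$, set $A=0$, and divide by $\prod_{i<j}\Exp\big(-\frac{u_i}{u_j}\ov P_{34}/P_{12}\big)$. By \eqref{eq:ope}, a pair $i<j$ contributes $\Exp(\frac{u_i}{u_j}\ov P_{34}T_{\lambda_j\lambda_i})$ on the left and $\Exp(\frac{u_i}{u_j}\ov P_{34}T_{\lambda_i\lambda_j})$ on the right. Define
\[
\mathsf c_{\vec\lambda}(u)=[(t_3^{-1}-1)\mathsf T],\qquad\mathsf T=\sum_{i,j}\frac{u_j}{u_i}T_{\lambda_i\lambda_j}.
\]
By \eqref{eq:bracket} and $\ov T_{\lambda\mu}=t_1t_2T_{\mu\lambda}$, the terms $(i,j)$ and $(j,i)$ of $\mathsf c_{\vec\lambda}(u)$ combine to the first of these contributions. Those of $\mathsf c_{\vec\lambda}(u^{-1})$ combine to the second. We obtain the identity
\begin{equation}\label{eq:many}
\sum_{\vec\lambda}Q^{|\vec\lambda|}\mathsf c_{\vec\lambda}(u)\,g\Big(P_{34}\sum_iu_iD_{\lambda_i}\Big)=\sum_{\vec\lambda}Q^{|\vec\lambda|}\mathsf c_{\vec\lambda}(u^{-1})\,(\sS g)\Big(P_{34}\sum_iu_i\ov D_{\lambda_i}\Big),
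\end{equation}
whose coefficients are rational functions of the $u_i$.

Now take $\ell=rL$ and let the $u_i$ be the monomials $w_\alpha t_3^j$ with $0\le j<L$. No denominator $[\mathsf T]$ vanishes. If $u_j=t_3u_i$, the numerator of $\mathsf c_{\vec\lambda}(u)$ contains $[T_{\lambda_i\lambda_j}]$, which is zero unless $\lambda_j\subset\lambda_i$. So the $\lambda_i$ are the slices of an $r$-tuple $\vp$ of plane partitions of height at most $L$.

Put $\kappa=t_3^L$ and $U=\sum u_i=W(1-\kappa)/(1-t_3)$. Then $\mathsf T=\ov UV+\gamma^2U\ov V-\ov P_{12}V\ov V$, and so
\[
(1-t_3^{-1})\mathsf T=\sv_\vp-\kappa^{-1}\ov WV+t_4\kappa W\ov V .
\]
With $q=Qt_4^{r/2}$, that is $Q=Q_-$, this gives
\[
Q^{|\vec\lambda|}\mathsf c_{\vec\lambda}(u)=\sw_\vp\,q^{|\vp|}\,\Exp\big(-(1-t_4)\kappa W\ov V\big).
\]
The argument of $g$ in \eqref{eq:many} is $(1-\kappa)N-PV$.

The monomials $u_i^{-1}$ have the same form, with $w_\alpha$ replaced by $t_3/(\kappa w_\alpha)$. Hence the right side of \eqref{eq:many} is also a sum over tuples of plane partitions. Its weights are given by the last display with $w_\alpha$ replaced by $w_\alpha^{-1}$, and the argument of $\sS g$ is
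\[
(1-\kappa)N-t_4\kappa P\sum_\alpha w_\alpha\sum_{(i,j,k)\in\pi_\alpha}t_1^{-i}t_2^{-j}t_3^{-k}.
\]
For $L\ge n$ the bound on the height does not affect the coefficient of $Q^n$. On both sides, this coefficient is then the value at $\kappa=t_3^L$ of a rational function of $\kappa$ which is independent of $L$ and regular at $0$. These two functions agree at infinitely many points, so they are equal. At $\kappa=0$ we find
\[
\langle g(X)\rangle=c\cdot(\sS(Q_-)g)(N),
\]
with a series $c$ that does not depend on $g$. Taking $g=1$ gives $c=\langle1\rangle$.
\end{proof}

\subsection{The operator identity}

\begin{proposition}\label{prop:operator}
We have $\cZ_r=\langle1\rangle\cdot\sS(Q_+)^{-1}\Phi(N)\sS(Q_-)$.
\end{proposition}

\begin{proof}
Proposition \ref{prop:stack} evaluates $\cZ_rg$ at $A=0$. Apply the identity of Lemma \ref{lem:split} to $g$, set $A=0$, and use Proposition \ref{prop:stack} on both sides. Since $Q'_-=Q''_+$ and $Q_-=Q''_-$, we get
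\begin{align*}
\langle1\rangle'\,\big(\sS(Q''_+)\cZ''g\big)(N')&=\langle1\rangle\Exp(-N'\ov{N''}/P)\,\big(\sS(Q''_-)g\big)(N'+N'')\\
&=\langle1\rangle\,\big(\Phi(N'')\sS(Q''_-)g\big)(N').
\end{align*}
By Proposition \ref{prop:rigid}, $\langle1\rangle=\langle1\rangle'\langle1\rangle''$. The rank and the parameters of $N'$ are arbitrary, so $\sS(Q''_+)\cZ''g=\langle1\rangle''\,\Phi(N'')\sS(Q''_-)g$.
\end{proof}

\section{Traces}\label{sec:traces}

Together with Theorem \ref{thm:KR}, Proposition \ref{prop:operator} already gives Theorem \ref{thm:main}. In this section we show that the operator identity determines the scalar $\langle1\rangle$ by itself, and we prove the two corollaries.

\subsection{The determinant}

Let $(\p)_\infty=\prod_{j\ge1}(1-\p^j)$. By \eqref{eq:osc},
\[
(\p)_\infty\Tr_\Lambda(\p^{\deg}\Phi(X))=\Exp\Big(-\frac{\p}{1-\p}\frac{X\ov X}P\Big).
\]
Also $\sv_\vp$ has rank zero and $\sv_\vp+\ov\sv_\vp=(N\ov N-X\ov X)/P$. Therefore
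\[
\theta(-\sv_\vp)=[-\sv_\vp]\Exp\Big(\frac\p{1-\p}(\sv_\vp+\ov\sv_\vp)\Big)=[-\sv_\vp]\,\frac{\Tr(\p^{\deg}\Phi(X_\vp))}{\Tr(\p^{\deg}\Phi(N))},
\]
and Proposition \ref{prop:operator} gives
\begin{equation}\label{eq:trace}
\sZ_r^\el=\langle1\rangle\cdot\frac{\Tr\big(\p^{\deg}\sS(Q_-)\sS(Q_+)^{-1}\Phi(N)\big)}{\Tr\big(\p^{\deg}\Phi(N)\big)}.
\end{equation}
We will also use the identities
\[
\zeta(x)=\frac12\,\frac{1+x}{1-x}+\sum_{a\ge1}\frac{\p^a}{1-\p^a}(x^a-x^{-a}),\qquad\Omega(t)=\frac12\sum_{i=1}^4\frac{1+t_i}{1-t_i}.
\]

\begin{lemma}\label{lem:det}
We have
\[
(\p)_\infty\sum_{d\ge0}\p^d\log\det\sS(Q)|_{\Lambda_d}=\sum_{b,k\ge1}\frac{Q^{bk}}k\big(\Omega^\el(t^k)-\Omega(t^k)\big).
\]
\end{lemma}

\begin{proof}
Since $\Lambda=\K[F_v]\otimes\ker E_v$, we have $(\p)_\infty\Tr(\p^{\deg}\mathsf N_{(a,b)})=\p^a/(1-\p^a)$. So $\Psi$ and $\widetilde\Psi^\dagger$ together contribute
\[
\sum_{b,k\ge1}\frac{Q^{bk}}k\sum_{a\ge1}\frac{\p^a}{1-\p^a}\sum_{i=3,4}(t_i^{ak}-t_i^{-ak}).
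\]
By \cite{Bes,BM}, the number of boxes with arm $i$ and leg $j$ in all partitions of a given size has generating series $(\p)_\infty^{-1}\p^a/(1-\p^a)$, where $a=i+j+1$. The contributions to $\ov T_\lambda-T_\lambda$ of the pairs $(i,j)$ with $a$ fixed telescope to $t_1^a+t_2^a-t_1^{-a}-t_2^{-a}$. So $\Gamma$ contributes the same expression with $i=1,2$.
\end{proof}

\subsection{Ellipticity}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:ell}]
Take $r=1$ and $w_1=1$, and differentiate \eqref{eq:trace} at $y=1$. The degree preserving part of $\Phi(N)$ is $1+O((y-1)^2)$, so
\[
\partial_y\sZ_1^\el\big|_{y=1}=-q\partial_q\Big(\log\mathsf G(q)+(\p)_\infty\sum_d\p^d\log\det\sS(q)|_{\Lambda_d}\Big).
\]
Let $\omega_n$ be the coefficient of $q^n$ on the left, and put $\mathsf G_0(q)=\Exp(\Omega q/(1-q))$. By Lemma \ref{lem:det},
\begin{equation}\label{eq:const}
\omega_n+\sum_{k\mid n}\frac nk\,\Omega^\el(t^k)=\text{coefficient of }q^n\text{ in }q\partial_q\log\big(\mathsf G_0(q)/\mathsf G(q)\big).
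\end{equation}
The right side is a rational function of $t$ which is independent of $\p$.

The left side is a meromorphic function of $t$ and $\p$, for $|\p|<1$. We claim that it is elliptic, that is, invariant under $t_i\mapsto\p^{\nu_i}t_i$ for all $\nu\in\Z^4$ with $\sum\nu_i=0$. For $\Omega^\el(t^k)$ this follows from $\zeta(\p x)=\zeta(x)+1$. For $\omega_n$, the factor $\theta(y)$ vanishes simply at $y=1$, so
\[
\omega_n=\sum_{|\pi|=n}(-1)^{\mu_\pi+n}\theta(-\mathsf u_\pi),\qquad\mathsf u_\pi=1+V-\ov V-\ov P_{123}V\ov V .
\]
The character $\mathsf u_\pi$ has $\mathrm{ch}_1=2\,\mathrm{ch}_1(V)$ and $\mathrm{ch}_2=0$. The first condition makes $\theta(-\mathsf u_\pi)$ single valued. Since $\theta(\p^jx)=(-1)^j\p^{-j^2/2}x^{-j}\theta(x)$, the two conditions together make it elliptic.

A rational function which is elliptic for all small $\p$ is constant. Moreover, the left side of \eqref{eq:const} changes sign under $t\mapsto t^{-1}$, because $\zeta$ and $\theta$ are odd and $\rk\mathsf u_\pi=1$. So both sides vanish. This gives the last formula of Corollary \ref{cor:ell}, and it shows that $\mathsf G=\mathsf G_0$. By Proposition \ref{prop:rigid}, in every rank
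\[
\langle1\rangle=\Exp\Big(\Omega\Big(\frac{Q_-}{1-Q_-}-\frac{Q_+}{1-Q_+}\Big)\Big)=\sZ .
\]
Now Proposition \ref{prop:operator} is Theorem \ref{thm:main}, and \eqref{eq:trace} is the first formula of Corollary \ref{cor:ell}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:one}]
On $\Lambda_1$ we have $\mathsf N_{(1,b)}=1$, and $\mathsf N_{(a,b)}=0$ for $a>1$. Also $T_{(1)}=t_1^{-1}+t_2^{-1}$. Hence $\sS(Q)p_1=\mathsf s(Q)p_1$. In the basis $1,p_1$, the matrix of $\Phi(X)$ truncated to degrees at most $1$ is
\[
\begin{pmatrix}1&X\\-\ov X/P&1-X\ov X/P\end{pmatrix}.
\]
The three formulas are the three non-trivial entries of Theorem \ref{thm:main} in these degrees.
\end{proof}

\end{document}
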